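# Low Temperature Hydrodynamics of Holographic Superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the low temperature behavior of second sound in the probe holographic superconductor in AdS₄, for every order parameter dimension $1/2<\Delta<3$. The speed of sound tends to its conformal value exactly when $\Delta\ge3/2$. For $\Delta<3/2$ we prove that $v_s^2\to(2\Delta-1)/(2\Delta+1)$ and that the attenuation constant obeys $T\Gamma_s\to\Delta\cot(\pi\Delta/3)/[2(2\Delta+1)^2]$. For $\Delta>3/2$ the attenuation scales as $T^{2\Delta-4}$, and it fixes the deviation from the conformal speed with no free parameter. For $\Delta<3/2$ we also show that the longitudinal quasinormal frequencies of order $T$ converge to the roots of a single equation, which involves only the thermal Green function of a neutral scalar.

**Keywords:** Holography, Superfluidity, Quasinormal Modes

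## 1 Introduction

Gauge/gravity duality gives access to superfluids that have no quasiparticle description. The simplest example is a charged scalar condensing outside a planar AdS black hole [1, 2]. Amado, Kaminski and Landsteiner [3] studied its quasinormal modes in the probe limit, for order parameters $O_1$ and $O_2$ of dimension one and two. They characterized the modes as zeroes of a determinant and located the second sound poles numerically,
$$\omega=\pm v_sk-i\Gamma_sk^2+\dots$$
At low temperature they found $v_s^2\approx1/3$ for $O_1$ and $v_s^2\approx1/2$ for $O_2$, in agreement with the thermodynamic computation of [4]. The attenuation appeared to fall to zero, although the numerics became unstable in this regime.

Much has been learned since. The vicinity of the critical point is understood analytically [5, 6], and the backreacted spectrum has been computed [7]. The dissipative coefficients have been expressed through horizon data of the background [8]. Recently Yu [9] proved linear stability of nodeless condensates in standard quantization and gave a horizon formula for the attenuation. He also found the speed and attenuation in closed form for an AdS₅ model with tuned mass and quartic coupling. No closed form background is known for the original model, so there the horizon formulas do not by themselves determine the low temperature behavior.

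Yarom [10] scanned the dimension $\Delta$ numerically. He found that the speed of this mode, which he identifies as fourth sound, misses the conformal value $v_s^2=1/2$ for $\Delta\lesssim2$. He left the exact critical dimension open. Approximate analyses of the static equations [11, 12] indicate that the condensate diverges as a power of $T$ for $\Delta<3/2$ and logarithmically at $\Delta=3/2$. The picture of a thin layer near the boundary that screens the electric field is due to [10, 11]. Our estimates confirm the exponents given in [12].

We prove that, as $T\to0$ at fixed chemical potential $\mu_{\rm ph}$,
$$
\begin{array}{lll}
\frac12<\Delta<\frac32:\quad & v_s^2\to\dfrac{2\Delta-1}{2\Delta+1},\quad & T\Gamma_s\to\dfrac{\Delta\cot(\pi\Delta/3)}{2(2\Delta+1)^2},\\[3mm]
\Delta=\frac32: & v_s^2\to\dfrac12, & T\Gamma_s\sim\dfrac{\pi}{128\ln(\mu_{\rm ph}/T)},\\[3mm]
\frac32<\Delta<3: & v_s^2\to\dfrac12, & T\Gamma_s\sim C_\Delta\,(T/\mu_{\rm ph})^{2\Delta-3}.
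\end{array}\tag{1.1}
$$
Here $C_\Delta>0$, and $\sim$ means that the ratio tends to one. For $3/2\le\Delta<3$ we prove in addition that
$$
\frac12-v_s^2\sim\frac{4(3-2\Delta)\tan(\pi\Delta/3)}{3-\Delta}\;T\Gamma_s,\tag{1.2}
$$
where the coefficient is $16/\pi$ at $\Delta=3/2$.

For $\Delta<3/2$ we go beyond hydrodynamics. Fix $k/T$ and exclude the points $\omega=-2\pi iTl$, $l=1,2,\dots$. The longitudinal quasinormal frequencies, in units of $T$, then converge to the solutions of
$$
(\omega^2-k^2)\left[\Delta\,\frac{G^R(0,0)}{G^R(\omega,k)}+\Delta-1\right]+2\omega^2=0,\tag{1.3}
$$
where $G^R$ is the retarded Green function of the order parameter at zero chemical potential. The precise statement, with denominators cleared, is in section five.

The limiting speeds could be guessed by formally differentiating the scaling laws of [10, 12]. To our knowledge they have not been proved, and the attenuation laws, (1.2) and (1.3) have not been obtained before.

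In section two we introduce the model. In section three we derive from the determinant the known expressions for $v_s$ and $\Gamma_s$ in terms of the background. Section four proves (1.1) and (1.2), and section five proves (1.3). We discuss the results in section six.

## 2 The Model

We take
$$
ds^2=\frac{-f\,dt^2+dz^2/f+d\vec x^{\,2}}{z^2},\qquad 
\mathcal L=-\tfrac14F_{\mu\nu}F^{\mu\nu}-|\partial\Psi-iA\Psi|^2-m^2|\Psi|^2,\tag{2.1}
$$
with $f=1-z^3$, $m^2=\Delta(\Delta-3)$ and $1/2<\Delta<3$. The metric is not dynamical. The scalar source is the coefficient of $z^{3-\Delta}$, or of $z^{3/2}\ln z$ when $\Delta=3/2$.

Lengths are measured in units of $3/4\pi T$. The dimensionless chemical potential is $\mu=3\mu_{\rm ph}/4\pi T$, so low temperature means $\mu\to\infty$. The dimensionless attenuation $\Gamma$ is related to the physical one by $T\Gamma_s=3\Gamma/4\pi$.

### 2.1 The background

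Put $A_t=\phi$, $\sqrt2\,\Psi=z^\Delta u$, $\alpha=2\Delta-2\in(-1,4)$ and $M=z^\alpha u^2$. The field equations are
$$
\phi''=\frac Mf\,\phi,\qquad (z^\alpha fu')'=z^\alpha\Big(\Delta^2z-\frac{\phi^2}f\Big)u,\tag{2.2}
$$
with $\phi(0)=\mu$, $\phi(1)=0$ and $z^\alpha fu'=0$ at both ends. The superfluid phase is the solution with $u>0$. The integral form of (2.2) shows that $u(0)$ and $u(1)$ are finite and positive, that $u'=O(z)$, and that the solution is analytic at $z=1$.

Let $w$ be the solution of $(fw')'=Mw$ that is regular at the horizon and has $w(0)=1$. It is positive and decreasing. We define
$$
n=-\phi'(0),\quad \chi=\frac{dn}{d\mu},\quad K=-w'(0),\quad q_h=-\phi'(1),\quad\psi_h=u(1),\quad w_h=w(1).
$$
For completeness we check by standard arguments that these are well defined functions of $\mu$. See also [9] for uniqueness.

*Existence.* Let
$$
Q[u]=\int_0^1z^\alpha(fu'^2+\Delta^2zu^2),\qquad 
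\Sigma[u]=\min_{a(0)=1,\ a(1)=0}\int_0^1\Big(a'^2+\frac{z^\alpha u^2a^2}f\Big).
$$
By Cauchy–Schwarz, $u(z)^2\le C\,Q[u]\,\big(1+|\int_{1/2}^zdt/(t^\alpha f)|\big)$, and the right side is integrable against $z^\alpha$. Hence $Q$-bounded sets are precompact in $L^2(z^\alpha dz)$. The functional $\Sigma$ is continuous on that space, because its minimizer obeys $0\le a\le1-z$.

The trial function $(1-z/\eta)_+$ gives $\Sigma\le1/\eta+o(1)Q$ as $\eta\to0$. So $Q-\mu^2\Sigma$ is coercive and has a minimizer $u\ge0$. The minimizer is nonzero as soon as the quadratic part $Q-\mu^2\int z^\alpha u^2(1-z)^2/f$ takes negative values, which defines $\mu>\mu_c$. It is then positive and solves (2.2), with $\phi=\mu a$ and $n=\mu\Sigma[u]$.

*Uniqueness.* For two positive solutions with the same $\mu$, the scalar equations give the identity of Brezis and Oswald [13],
$$
\int\frac{z^\alpha}f(u_1^2-u_2^2)(\phi_1^2-\phi_2^2)=\int z^\alpha f(u_1^2+u_2^2)\Big(\frac{u_1'}{u_1}-\frac{u_2'}{u_2}\Big)^2.\tag{2.3}
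$$
Each $\phi_i/\mu$ is the unique minimizer in $\Sigma[u_i]$, so the left side is negative unless $\phi_1=\phi_2$. Hence $\phi_1=\phi_2$, and (2.2) gives $u_1=u_2$.

*Smoothness.* A static variation $b=\delta\phi$, $\tau=\delta u/u$ obeys
$$
b''=\frac Mf(b+2\phi\tau),\qquad (Mf\tau')'=-\frac{2M\phi}f\,b,\tag{2.4}
$$
with $b(1)=0$ and $Mf\tau'=0$ at both ends. Multiplying by $b$ and $\tau$ and integrating gives
$$
-b(0)b'(0)=\int_0^1\Big(b'^2+\frac Mfb^2+Mf\tau'^2\Big).\tag{2.5}
$$
If $b(0)=0$, then $b=0$, and (2.4) gives $\tau=0$. The implicit function theorem therefore applies to the matching at $z=1/2$ of the solutions issued from the two ends. The background is thus smooth in $\mu$, and (2.5) shows that $\chi>0$.

### 2.2 The neutral scalar

At zero chemical potential, a scalar wave $z^\Delta G\,e^{-i\omega t+ikx}$ obeys
$$
(z^\alpha fG')'+z^\alpha\Big(\frac{\omega^2}f-k^2-\Delta^2z\Big)G=0.\tag{2.6}
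$$
We normalize the infalling solution by $G\sim(1-z)^{-i\omega/3}$. At $\omega=k=0$ it is the positive decreasing function
$$g={}_2F_1\big(\tfrac\Delta3,\tfrac\Delta3;1;1-z^3\big).$$
For $\Delta\ne3/2$ the hypergeometric connection formula gives
$$
g=g_0\big(1+O(z^3)\big)+\frac{j\,z^{3-2\Delta}}{2\Delta-3}\big(1+O(z^3)\big),\qquad 
j=\frac{3\Gamma(\frac{2\Delta}3)}{\Gamma(\frac\Delta3)^2},\quad g_0=\frac{\Gamma(1-\frac{2\Delta}3)}{\Gamma(1-\frac\Delta3)^2}.\tag{2.7}
$$
By the reflection formula,
$$
jg_0=\frac3{2\pi}\tan\frac{\pi\Delta}3.\tag{2.8}
$$
At $\Delta=3/2$ we have $g=j\ln(1/z)+O(1)$ with $j=3/\pi$. In all cases
$$j=-\lim_{z\to0}z^\alpha g'=\Delta^2\int_0^1z^{\alpha+1}g.$$

## 3 Quasinormal Frequencies at Small Momentum

### 3.1 The determinant

Write $\sqrt2\,\Psi=z^\Delta u\,(1+\tau+i\theta)$, and let $a_t,a_x$ be the gauge field fluctuations in radial gauge. All fluctuations are proportional to $e^{-i\omega t+ikx}$. Define
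$$
b_t=a_t+i\omega\theta,\quad b_x=a_x-ik\theta,\quad E=-a_t',\quad J=-fa_x',\quad\Pi=Mf\tau',
$$
$$
Y=\omega E+kJ,\qquad Z=kb_t+\omega b_x=ka_t+\omega a_x.
$$
The constraint reads $Mf\theta'=-iY$, and the longitudinal equations become
$$
\begin{aligned}
fb_t'&=-fE+\omega Y/M, & fE'&=-kZ-M(b_t+2\phi\tau),\\
fb_x'&=-J-kY/M, & fJ'&=\omega Z-fMb_x,\\
f\tau'&=\Pi/M, & f\Pi'&=-M(\omega^2-fk^2)\tau-2M\phi\,b_t.
\end{aligned}\tag{3.1}
$$

The horizon is a regular singular point. There the matrix on the right acts as $i\omega$ on the three dimensional subspace
$$
\psi_h^2b_t=-iY,\qquad J=-iZ,\qquad\Pi=i\omega\psi_h^2\tau,\tag{3.2}
$$
and as $-i\omega$ on the subspace with $i$ replaced by $-i$. The Frobenius method gives three infalling solutions. Each is $(1-z)^{-i\omega/3}$ times a power series whose leading term obeys (3.2). They are holomorphic in $k$ near the real axis and in $\omega$ on
$$\Omega=\mathbb C\setminus\{-3il/2:\ l=1,2,\dots\}.$$

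Near the boundary, $\theta$ and $\tau$ are integrals of $Y$ and $\Pi$ against $1/(Mf)$. The function $z^\alpha(1+\int_z^{1/2}t^{-\alpha}dt)$ is integrable. Gronwall's inequality then shows that $a_t,a_x,E,J,\Pi$ have limits at $z=0$, locally uniformly in $(\omega,k)$.

The two scalar sources are proportional to $\Pi(0)$ and $Y(0)$. The boundary gauge field is pure gauge when $Z(0)=0$. After elimination of the pure gauge solution, the determinant of [3] is therefore
$$
D(\omega,k)=\det(\Pi,Y,Z)\big|_{z=0},
$$
evaluated on a basis of infalling solutions. Its zeroes are the quasinormal frequencies.

### 3.2 Second sound

At $\omega=k=0$ the infalling solutions are the regular static ones. By (2.5) and the positivity of $w$, they are determined by $(\Pi,a_t,a_x)$ at $z=0$. Fixing the gauge by $\theta(1/2)=0$, we can use these three numbers as coordinates on the infalling solutions for small $(\omega,k)$.

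Set $\Pi(0)=0$ and work to first order in $(\omega,k)$. Then $a=b$, and (3.1) reduces to the static equations. The frequency enters only through (3.2),
$$
b_t(1)=-i\omega E(1)/\psi_h^2,\qquad J(1)=-i\omega b_x(1),\qquad\Pi(1)=i\omega\psi_h^2\tau(1),
$$
with zeroth order values on the right. The other components grow at most logarithmically at the horizon.

For any two static solutions, the combinations
$$\tilde b_tE-b_t\tilde E+\tilde\tau\Pi-\tau\tilde\Pi\qquad\text{and}\qquad\tilde b_xJ-b_x\tilde J$$
are independent of $z$. Take $(\tilde b_t,\tilde\tau)=(\partial_\mu\phi,\partial_\mu\ln u)$ and $\tilde b_x=w$, where $\partial_\mu$ is the derivative with respect to the chemical potential. Comparing the two ends gives, up to second order terms,
$$
E(0)=(\chi+i\omega\Xi)\,a_t(0),\qquad J(0)=(K-i\omega w_h^2)\,a_x(0),\qquad 
\Xi=(\partial_\mu\psi_h)^2+\frac{(\partial_\mu q_h)^2}{\psi_h^2}.
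$$
Hence $D=\omega^2(\chi+i\omega\Xi)-k^2(K-i\omega w_h^2)$, up to terms of fourth order. The implicit function theorem in the variable $\omega/k$ gives two roots $\omega=\pm v_sk-i\Gamma k^2+O(k^3)$, with
$$
v_s^2=\frac K\chi,\qquad\Gamma=\frac{v_s^2\,\Xi+w_h^2}{2\chi}.\tag{3.3}
$$
The first formula is that of [4]. The second is the version for this model of the horizon formulas of [8, 9].

## 4 Hydrodynamic Modes at Low Temperature

From now on $\mu\to\infty$. The positive constants $c,C$ do not depend on $\mu$ and may change from line to line. We rescale by the size of the condensate,
$$
R=u(0)^{1/\Delta},\quad r=Rz,\quad\varepsilon=\frac\mu R,\quad U=\frac u{R^\Delta},\quad y=\frac\phi\mu,\quad W=r^\alpha U^2=\frac M{R^2}.
$$
With primes denoting $d/dr$, the equations on $0<r<R$ are
$$
y''=\frac Wfy,\qquad(fw')'=Ww,\qquad(r^\alpha fU')'=r^\alpha\Big(\frac{\Delta^2r}{R^3}-\frac{\varepsilon^2y^2}f\Big)U,\tag{4.1}
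$$
with $y=w=U=1$ at $r=0$.

### 4.1 Screening of the gauge field

We first show that $\varepsilon$ is bounded. Dropping the $\phi^2$ term in (2.2) and using Gronwall's inequality gives $u\le CR^\Delta$ on $[0,1/2]$. Let $R_1=\max(R,2)$. The trial function $(1-R_1z)_+$ in $\Sigma$ gives $n\le C\mu R_1$. Since $\phi$ is convex, $\phi\ge\mu/2$ on $[0,\ell]$ with $\ell=c/R_1$.

Because $u$ is a positive solution of (2.2), every test function $\eta$ obeys $Q[\eta]\ge\int z^\alpha\phi^2\eta^2/f$. A bump supported in $(\ell/2,\ell)$ gives $\mu\le CR_1$. Thus $R\to\infty$ and $\varepsilon\le C$. Equation (4.1) now gives $|U'|\le Cr$ for $r\le2$, so $U\ge1/2$ on a fixed interval $[0,r_0]$.

To extend this lower bound we compare $u$ with $g$. Their equations imply
$$
z^\alpha fg^2\,\partial_z\Big(\frac ug\Big)=\int_z^1\frac{t^\alpha g\,u\,\phi^2}f\,dt\ \ge0.\tag{4.2}
$$
Hence $U(r)\ge g(r/R)/[2g(r_0/R)]$ for $r\ge r_0$. Fix $0<\delta<\min(\Delta,3-\Delta)$. The behavior of $g$ in section 2.2 gives
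$$
U\ge c\ \text{ on }[0,2],\qquad W\ge c\,r^{2\delta-2}\ \text{ on }[1,R].\tag{4.3}
$$
For $\Delta<3/2$ it gives $U\ge c$ on all of $[0,R]$.

We claim that
$$
U\le C,\qquad \frac yf+|y'|+w+|w'|\le Ce^{-cr^\delta}\qquad\text{on }[0,R].\tag{4.4}
$$
By (4.3) and $|f'|\le3/r$, the function $e^{-cr^\delta}$ with small $c$ is a supersolution of the equations for $y$ and $w$ on $[1,R]$. The maximum principle gives $y,w\le Ce^{-cr^\delta}$. Since $y$ is convex and $y(R)=0$, we have $y(r)\le2f\,y(r/2)$ and $|y'(r)|\le2y(r/2)/r$. Also $|y'|\le|y'(0)|\le C$.

For the remaining bounds we use the elementary estimate
$$\int_r^Rt^pe^{-ct^\delta}dt\le Cf(r)\,e^{-c'r^\delta},\qquad p>-1.$$
Integrating (4.1) from the horizon gives $U'\le Ce^{-cR^\delta}\sup U$ on $[R/2,R]$, so $U\le C$ there too. Finally, $fw'=-\int_r^RWw$ bounds $w'$. This proves (4.4).

Since $g$ decreases, (4.2)–(4.4) give $0\le\partial_r\ln(u/g)\le Ce^{-cr^\delta}$ for $r\ge1$. Consequently
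$$
u\le\psi_hg,\qquad|z\partial_zu|\le Cu,\qquad\frac{(u,\partial_zu)}{\psi_h}\to(g,\partial_zg)\ \text{ at each fixed }z>0.\tag{4.5}
$$

### 4.2 The limiting background

Along a subsequence, $\varepsilon\to\varepsilon_*$ and $(U,y)\to(U_*,y_*)$ locally uniformly, together with their first derivatives. The limits are positive and solve
$$
y_*''=r^\alpha U_*^2y_*,\qquad(r^\alpha U_*')'=-\varepsilon_*^2r^\alpha y_*^2U_*.\tag{4.6}
$$
Also $w\to y_*$, because the first equation has only one decaying solution with value one at $r=0$. Put
$$
\nu=-y_*'(0),\qquad I_*=\int_0^\infty r^\alpha U_*y_*^2\,dr.
$$

Integrating the scalar equation (2.2) gives $\Delta^2\int z^{\alpha+1}u=\int z^\alpha u\phi^2/f$. We apply dominated convergence, using (4.5) on the left and (4.4) on the right. Together with the limits of $y'(0)$ and $w'(0)$, this gives
$$
n\sim\nu\mu R,\qquad K\sim\nu R,\qquad j\psi_h\sim I_*\varepsilon^2R^{3-\Delta}.\tag{4.7}
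$$
The relation between $R$ and $\mu$ comes from (4.2) at $z=0$, which is the exact sum rule
$$
j=\varepsilon^2R^{3-2\Delta}\int_0^Rr^\alpha g(r/R)\,\frac{Uy^2}f\,dr.\tag{4.8}
$$

**The case $\Delta\le3/2$.** Here $g(r/R)/g(1/R)\to1$, with the bound $C(1+|\ln r|)$. Therefore
$$
\varepsilon^2R^{3-2\Delta}g(1/R)\to j/I_*.\tag{4.9}
$$
Since $R^{3-2\Delta}g(1/R)\to\infty$, we get $\varepsilon_*=0$ and $U_*=1$. Then $y_*$ is the decaying solution of $y''=r^\alpha y$. It satisfies
$$
(ry_*')''=r^\alpha(ry_*'+2\Delta y_*),\qquad\int_0^\infty r^{\alpha+1}y_*y_*'\,dr=-\frac{2\Delta-1}2I_*,\qquad\nu=2\Delta I_*.\tag{4.10}
$$
The last relation follows from the first on multiplying by $y_*$ and integrating.

**The case $\Delta>3/2$.** Now $R^{3-2\Delta}g(r/R)\to j\,r^{1-\alpha}/(\alpha-1)$, with the bound $Cr^{1-\alpha}$. The sum rule becomes $\varepsilon_*^2\int rU_*y_*^2=\alpha-1$, so $\varepsilon_*>0$. Integrating (4.6) twice gives
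$$1-U_*(\infty)=\frac{\varepsilon_*^2}{\alpha-1}\int_0^\infty rU_*y_*^2\,dr=1.$$
Thus $U_*$ decays like $r^{1-\alpha}$.

This limit is unique. The functions $\phi=y_*(z/\varepsilon_*)$ and $u=\varepsilon_*^{-\Delta}U_*(z/\varepsilon_*)$ solve the zero temperature equations with $\mu=1$. The argument based on (2.3) applies to them on the half line, because the boundary term at infinity is $O(z^{1-\alpha})$.

In both cases the limit does not depend on the subsequence, so the whole family converges. In both cases (4.7) also shows that $\psi_h\to\infty$.

### 4.3 Derivatives with respect to the chemical potential

Formula (3.3) contains derivatives in $\mu$, and these cannot be obtained by differentiating (4.7). We estimate them directly. Let $b=\partial_\mu\phi$ and $\tau=\mu\partial_\mu\ln u$, both taken at fixed $z$. As functions of $r$ they obey
$$
b''=\frac Wf(b+2y\tau),\qquad(Wf\tau')'=-2\varepsilon^2\frac Wf\,yb,\tag{4.11}
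$$
with $b(0)=1$, $b(R)=0$ and $Wf\tau'=0$ at both ends.

The function $\beta=b-y$ solves the first equation and vanishes at both ends. Multiplying the equations by $\beta$ and $\tau$ gives
$$
N^2:=\int_0^R\Big(\beta'^2+\frac Wf\beta^2+\frac{Wf\tau'^2}{\varepsilon^2}\Big)=2\int_0^R\frac Wfy^2\tau.\tag{4.12}
$$
Test the equation for $\beta$ against a fixed nonnegative bump in $(1,2)$, where $W$ and $y$ are bounded above and below. This bounds a weighted average of $\tau$ by $CN$. Cauchy–Schwarz then gives
$$
|\tau(r)|\le CN\Big(1+\Big|\int_1^r\frac{dt}{Wf}\Big|^{1/2}\Big).
$$
By (4.3) and (4.4), the right side of (4.12) is at most $CN$. Hence $N\le C$.

We now integrate the second equation of (4.11). For $r\le1$ we start from the boundary and use that $b$ is bounded on $[0,1]$. For $r\ge1$ we start from the horizon and use
$$
|Wf\tau'|\le2\varepsilon^2\Big(\int_0^R\frac Wfb^2\Big)^{1/2}\Big(\int_r^R\frac Wfy^2\Big)^{1/2}\le C\varepsilon^2f\,e^{-cr^\delta}.
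$$
This proves the first two of the bounds
$$
|\tau'|\le C\varepsilon^2e^{-cr^\delta},\qquad|\tau|\le C,\qquad|b|\le Cf\,e^{-cr^\delta}.\tag{4.13}
$$
The third follows from the maximum principle, first with the barrier $Ce^{-cr^\delta}$ on $[1,R]$ and then with $Ce^{-cR^\delta}(R-r)$ on $[R/2,R]$. In particular, $\partial_\mu q_h=-Rb'(R)$ is $O(e^{-cR^\delta})$. So are $q_h$ and $w_h$, by (4.4).

These bounds allow us to pass to a limit $(b_*,\tau_*)$ in (4.11), with $b'(0)\to b_*'(0)$ and $\tau(R)\to\tau_\infty:=\tau_*(\infty)$. The limit is
$$
b_*=y_*+\lambda ry_*',\qquad\tau_*=\lambda\Big(\Delta+\frac{rU_*'}{U_*}\Big),\qquad\lambda=\max\Big(1,\frac2{2\Delta-1}\Big).\tag{4.14}
$$

To see this for $\Delta\le3/2$, note that $\tau_*$ is constant by (4.13). Then (4.10) gives $b_*=y_*+(\tau_*/\Delta)\,ry_*'$. The second equation of (4.11) implies $\int Wyb/f=0$ exactly. Its limit, with (4.10), gives $\tau_*=2\Delta/(2\Delta-1)$.

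For $\Delta>3/2$, the pair (4.14) is the variation of the zero temperature solution under dilatations. It therefore solves the limiting equations with the required boundary conditions. The difference of two such solutions vanishes, by (2.5) on the half line.

We conclude that
$$
\chi\sim(1+\lambda)\nu R,\qquad\mu\partial_\mu\psi_h\sim\tau_\infty\psi_h,\qquad
\tau_\infty=\begin{cases}\lambda\Delta,&\Delta\le3/2,\\3-\Delta,&\Delta\ge3/2.\end{cases}\tag{4.15}
$$

### 4.4 Speed and attenuation

Inserting (4.7) and (4.15) into (3.3) gives
$$
v_s^2\to\frac1{1+\lambda},\qquad\Gamma\sim\frac{\tau_\infty^2}{2(1+\lambda)^2}\,\frac{\psi_h^2}{\mu n},\qquad\frac{\psi_h^2}{\mu n}\sim\frac{I_*^2\,\varepsilon^2R^{3-2\Delta}}{j^2\nu}.\tag{4.16}
$$
The first relation gives the speeds in (1.1).

For $\Delta\le3/2$, equations (4.9) and (4.10) turn the other two into
$$
\Gamma\sim\frac\Delta{(2\Delta+1)^2\,j\,g(1/R)}.\tag{4.17}
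$$
With (2.8) and $T\Gamma_s=3\Gamma/4\pi$, this is the first line of (1.1). At $\Delta=3/2$ we have $jg(1/R)\sim(9/\pi^2)\ln R$, and $\ln R\sim\ln\mu$ by (4.9). This gives the second line.

For $\Delta>3/2$ we have $R\sim\mu/\varepsilon_*$. This gives the third line, with
$$
C_\Delta=\Big(\frac{4\pi}3\Big)^{2\Delta-4}\frac{(3-\Delta)^2I_*^2\,\varepsilon_*^{2\Delta-1}}{8j^2\nu}.
$$

### 4.5 Approach to the conformal speed

Let $\Delta\ge3/2$. Green's identity for $y$ and $w$ reads
$$
w'(0)-y'(0)=-w(R)y'(R)+\frac1{R^3}\int_0^Rr^3\Big(y'w'+\frac{Wyw}f\Big)dr.
$$
By (4.4), $K=(n/\mu)(1+O(R^{-3}))$. It remains to find the leading correction to $\mu\chi/n=2$. For the rest of the paper primes denote $d/dz$, except on $y_*$.

The pressure is $P=\int_0^1L\,dz$, where
$$2L=\phi'^2+\frac{M\phi^2}f-z^\alpha fu'^2-\Delta^2z^{\alpha+1}u^2,$$
and it satisfies $dP/d\mu=n$. Under the dilatation $\delta\phi=\phi+z\phi'$, $\delta u=\Delta u+zu'$, the field equations give
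$$
\big(\phi'\delta\phi-z^\alpha fu'\delta u-zL\big)'=3L-\frac32\Big(\frac{z^3M\phi^2}{f^2}+z^{\alpha+3}u'^2-\Delta^2z^{\alpha+1}u^2\Big).\tag{4.18}
$$
Integration yields the exact relation
$$
\mu n-3P=-\frac{q_h^2+\Delta^2\psi_h^2}2-\frac32\int_0^1\Big(\frac{z^3M\phi^2}{f^2}+z^{\alpha+3}u'^2-\Delta^2z^{\alpha+1}u^2\Big).
$$

Apply $\mu\partial_\mu$ and divide by $\psi_h^2$. The terms containing $q_h$ or $\phi$ are $O(\psi_h^{-2})$, by (4.4) and (4.13). In the other terms, $\tau\to\tau_\infty$ and $z\tau'\to0$ at fixed $z>0$. By (4.5) and (4.13) the integrands are bounded by $Cz^{\alpha+1}g^2$, which is integrable because $\Delta<3$. Therefore
$$
\frac{\mu^2\chi-2\mu n}{\psi_h^2}\to2\tau_\infty h,\qquad h=-\frac{\Delta^2}2-\frac32\int_0^1\big(z^{\alpha+3}g'^2-\Delta^2z^{\alpha+1}g^2\big).
$$

To evaluate $h$, use (4.18) with $\phi=0$ and $u=g$ on $[z,1]$. In that case $\int_z^1L=\frac12z^\alpha fgg'$. With (2.7) and (2.8) we find
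$$
h=-\frac j2\lim_{z\to0}\big[(2\Delta-3)g+zg'\big]=\frac3{4\pi}(3-2\Delta)\tan\frac{\pi\Delta}3>0.
$$
At $\Delta=3/2$ the same limit gives $h=j^2/2$, which is the continuous extension of this expression.

By (4.16), $R^{-3}=o(\psi_h^2/\mu n)$. Hence
$$
\frac12-v_s^2\sim\frac{\tau_\infty h}2\,\frac{\psi_h^2}{\mu n}\sim\frac{4h}{3-\Delta}\,\Gamma,
$$
which is (1.2).

## 5 Higher Quasinormal Modes at Low Temperature

Let $\Delta<3/2$, and fix a real $k$. For the infalling solution of (2.6), define
$$G_0=G(0),\qquad G_1=-\lim_{z\to0}z^\alpha G'.$$
Then $G^R\propto G_0/G_1$, and $(G_0,G_1)=(g_0,j)$ at $\omega=k=0$. We show that, up to a nonvanishing holomorphic factor, $D$ converges uniformly on compact subsets of $\Omega$ to
$$
D_\infty=(\omega^2-k^2)\Big[\Delta\frac{G_1}j+(\Delta-1)\frac{G_0}{g_0}\Big]+2\omega^2\frac{G_0}{g_0}.\tag{5.1}
$$

Fix such a compact set. Constants may now depend on it and on $k$. We call a quantity *negligible* if it is $O(e^{-cR^\delta})$. Multiplying by a power of $R$ preserves this property. From section four we know that
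$$c\le U\le C,\qquad\varepsilon\to0,\qquad\psi_h\sim R^\Delta/g_0,\qquad\mu^2R^{1-2\Delta}\to\frac j{g_0I_*}.$$

For an infalling solution, let $\tau_h$ be the coefficient of $(1-z)^{-i\omega/3}$ in $\tau$. In terms of $s=u\tau$, the last two equations of (3.1) are
$$
(z^\alpha fs')'+z^\alpha\Big(\frac{\omega^2}f-k^2-\Delta^2z\Big)s=-S,\qquad S=\frac{z^\alpha u\phi}f(\phi\tau+2b_t).\tag{5.2}
$$

### 5.1 Near the horizon

Put $\xi=\psi_h^2(1-z)$ and $V=(\psi_hb_t,\,E/\psi_h,\,b_x,\,J)$. On any fixed complex disc in $\xi$, Picard iteration of (2.2) from the horizon shows that $u/\psi_h\to1$. It also shows that $\phi$ is negligible there, because $q_h$ is.

Up to negligible coefficients, the system therefore splits into (2.6) for $s$ and four equations for $V$. The latter converge to
$$
\psi_hb_t=3\xi\partial_\xi(E/\psi_h),\qquad J=3\xi\partial_\xi b_x,\qquad(3\xi\partial_\xi)^2X=(3\xi-\omega^2)X,
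$$
where $X$ is either $E/\psi_h$ or $b_x$. The infalling solution is the modified Bessel function $X=I_{-2i\omega/3}(2\sqrt{\xi/3})$. It satisfies $3\xi\,\partial_\xi X/X\sim\sqrt{3\xi}$ at large $\xi$.

Choose a large fixed $\xi_1$, and put $z_1=1-\xi_1/\psi_h^2$ and
$$H=\operatorname{Re}(\bar b_tE+\bar b_xJ).$$
The Frobenius recursion is uniformly nonsingular on our compact set, so its solutions are Lipschitz functions of the analytic coefficients. It follows that, at $z=z_1$,
$$
H\ge c|V|^2-\eta|\tau_h|^2,\qquad|s-\psi_h\tau_hG|+|f(s-\psi_h\tau_hG)'|\le\eta\,(|V|+|\tau_h|),\tag{5.3}
$$
with $\eta$ negligible.

### 5.2 A uniform bound

Normalize the solution by
$$
|\tau_h|+\frac1\mu\Big(|b_t|+|b_x|+\frac{|E|+|J|}R\Big)\Big|_{z=1/R}=1.\tag{5.4}
$$
Let $\mathcal E=|E|^2+|J|^2/f+M|b_t|^2/f+M|b_x|^2$. Choose $p\ge0$ so that $f^p|G|\le C$, and define
$$
\mathcal A^2=\frac1{\mu^2R}\Big(\int_{1/R}^{z_1}\mathcal E\,dz+|V(z_1)|^2\Big),\qquad\mathcal B=\sup_{[1/R,\,z_1]}f^p|\tau|.
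$$
On $(0,z_1]$ we have $f\ge cR^{-2\Delta}$. Negative powers of $f$ can therefore be absorbed into the exponential in (4.4).

Equations (3.1) give
$$
-H'=\mathcal E\Big(1+O\Big(\frac1{Mf}\Big)\Big)+\frac{2M\phi}f\operatorname{Re}(\bar b_t\tau).
$$
For large $\xi_1$ and $R$, the product $Mf$ is large throughout $[1/R,z_1]$. On that interval we therefore have
$$-H'\ge\tfrac12\mathcal E-4M\phi^2|\tau|^2/f.$$
Integrating, and using (4.4), (5.3) and (5.4), we obtain
$$
\mathcal A\le C(1+\mathcal B).\tag{5.5}
$$

Next we solve (5.2) by variation of constants,
$$
s(z)=\psi_h\tau_hG(z)+s_1(z)+\int_z^{z_1}\mathcal G(z,t)S(t)\,dt.\tag{5.6}
$$
Here $\mathcal G(\cdot,t)$ solves (2.6), with $\mathcal G=0$ and $z^\alpha f\partial_z\mathcal G=1$ at $z=t$. The function $s_1$ also solves (2.6). By (5.3), both $s_1$ and $z^\alpha fs_1'$ are bounded by a negligible multiple of $1+\mathcal A$.

Since $|\alpha|<1$, for $z\le t\le1/2$ we have
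$$|\mathcal G|\le Ct^{1-\alpha},\qquad z^\alpha f\partial_z\mathcal G=1+O(t^2).$$
For $t>1/2$ both quantities are bounded by a power of $R$, while $\phi$ is negligible. On $[1/R,z_1]$, Cauchy–Schwarz and (4.4) then bound the integral in (5.6) by
$$
CR^\Delta\varepsilon^2\int_1^{R/2}\frac rf\Big(y^2|\tau|+\frac{y|b_t|}\mu\Big)dr+\eta(\mathcal A+\mathcal B)\le CR^\Delta\varepsilon^2(\mathcal A+\mathcal B).
$$
Thus $\mathcal B\le C+o(1)(\mathcal A+\mathcal B)$. Together with (5.5), this gives $\mathcal A+\mathcal B\le C$.

Differentiating (5.6) shows that $\Pi/R^{2\Delta}$ is also bounded at $z=1/R$. On $0<r\le1$, the variables $b_{t,x}/\mu$, $E/\mu R$, $J/\mu R$, $\tau$ and $\Pi/R^{2\Delta}$ obey a linear system with coefficients bounded by $C(r^\alpha+r^{-\alpha})$. They therefore stay bounded up to the boundary.

### 5.3 The limiting determinant

Take any sequence of normalized solutions with $R\to\infty$. Pass to a subsequence on which $\omega$, $\tau_h$ and the rescaled fields converge. By (5.6), $\tau$ tends locally uniformly in $r$ to the constant
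$$\tau_0=\tau_hG_0/g_0.$$

The limits of $b_t/\mu$ and $b_x/\mu$ solve $\partial_r^2b=r^\alpha(b+2y_*\tau_0)$ and $\partial_r^2b=r^\alpha b$ respectively. The bound on $\mathcal A$ excludes the growing solutions. By (4.10), the limits are
$$
\beta_ty_*+\frac{\tau_0}\Delta\,ry_*'\qquad\text{and}\qquad\beta_xy_*,
$$
where $\beta_{t,x}=\lim b_{t,x}(0)/\mu$.

We have $\Pi(0)=u(0)\lim_{z\to0}z^\alpha s'$. Differentiate (5.6), insert these profiles into $S$, and use (4.10). The tails of the integral are uniformly small, by (4.4) and $\mathcal A+\mathcal B\le C$. The boundary values therefore converge as
$$
\frac{E(0)}{\nu\mu R}\to\beta_t+\frac{\tau_0}\Delta,\qquad\frac{J(0)}{\nu\mu R}\to\beta_x,\qquad
\frac{g_0\,\Pi(0)}{jR^{2\Delta}}\to-\tau_h\frac{G_1}j+2\beta_t+\frac{1-\Delta}\Delta\,\tau_0.\tag{5.7}
$$

If $(\tau_h,\beta_t,\beta_x)$ vanished, the limiting solution would vanish, contradicting (5.4). So for large $R$ the numbers $(\tau_h,\,b_t(0)/\mu,\,b_x(0)/\mu)$ are coordinates on the infalling solutions, and they control the norm (5.4) uniformly in $\omega$. The corresponding basis is holomorphic in $\omega$.

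In this basis, and with its rows rescaled by constants, $D$ converges uniformly to
$$
\det\begin{pmatrix}-\dfrac{G_1}j+\dfrac{1-\Delta}\Delta\dfrac{G_0}{g_0}&2&0\\[3mm]\dfrac\omega\Delta\dfrac{G_0}{g_0}&\omega&k\\[3mm]0&k&\omega\end{pmatrix}=-\frac{D_\infty}\Delta.
$$
This proves the convergence to (5.1).

The limit does not vanish identically. For $k=0$ it behaves as $(2\Delta+1)\omega^2$ near the origin. For $k\ne0$ it equals $2k^2G_0/g_0$ at $\omega=k$. This is nonzero, because $\operatorname{Im}(\bar G\,z^\alpha fG')=\omega$ for real $\omega$.

Hurwitz's theorem now gives the precise form of (1.3). *Every zero of $D_\infty$ in $\Omega$ is a limit of quasinormal frequencies, with the same total multiplicity, and the quasinormal frequencies have no other limit points in $\Omega$.*

As a check, we expand at small $\omega$ and $k$. The Wronskian of $g$ and $G$ gives $jG_0-g_0G_1=i\omega$ to first order. Up to fourth order terms, $D_\infty=0$ then reads
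$$
(\omega^2-k^2)\Big(2\Delta-1-\frac{i\Delta\omega}{jg_0}\Big)+2\omega^2=0.
$$
Its sound roots have $v_s^2=(2\Delta-1)/(2\Delta+1)$ and $\Gamma=\Delta/[(2\Delta+1)^2jg_0]$. This reproduces (4.16) and (4.17) without using the horizon formula (3.3).

## 6 Summary and Discussion

We have determined the speed and attenuation of second sound at low temperature for every relevant order parameter above the unitarity bound. For the two theories of [3] the results are
$$
O_1:\quad v_s^2\to\frac13,\qquad\Gamma_s\sim\frac1{18\sqrt3\,T},
$$
$$
O_2:\quad\frac12-v_s^2\sim4\sqrt3\;T\Gamma_s,\qquad\Gamma_s\to\frac{C_2}{\mu_{\rm ph}}>0.
$$
The limiting speeds suggested by the numerics are exact. The attenuation length, however, does not tend to zero in either theory. In our range of dimensions it does so only for $\Delta>2$.

The critical dimension sought in [10] is $\Delta_c=3/2$. By (4.7) and (4.9), the exponent fitted there, in the law $n\propto\mu_{\rm ph}^2(\mu_{\rm ph}/T)^{n_\Delta}$ for the physical density, is $n_\Delta=(3-2\Delta)/(2\Delta-1)$ below $\Delta_c$ and zero above it. The conformal speed is approached only as $(T/\mu_{\rm ph})^{2\Delta-3}$, and at $\Delta_c$ the deficit is $1/[8\ln(\mu_{\rm ph}/T)]$. Such slow convergence would make the threshold appear closer to two in numerical work. Relation (1.2) resembles the link between bulk viscosity and the deviation from the conformal speed in holographic plasmas [14].

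Equation (1.3) describes a Goldstone field, confined to the screening layer, coupled to the neutral thermal theory through the amplitude of the order parameter. This is close in spirit to [15]. Screening makes absorption of the gauge field by the horizon exponentially small, so the sound wave loses its energy through the amplitude.

All our statements take the probe limit before $T\to0$. At finite scalar charge, backreaction eventually changes the infrared geometry, and we have not studied that crossover. We have not treated $\Delta\ge3$, where our screening bound (4.3) fails. Nor have we determined whether the pseudo diffusion mode of [3] continues to one of the roots of (1.3).
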